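\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm}{The Carter--Payne Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathscr H}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SStd}{\mathcal T_0}
\newcommand{\mat}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{A short proof of the one node Carter--Payne theorem for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lyle's $q$-analogue of the Carter--Payne theorem for partitions which differ by one node. A single induction on the rows shows that the homomorphism exists, shows that it is unique up to a scalar when $q\neq-1$, and produces Lyle's formula for it. No tableaux are straightened and no Jucys--Murphy elements are used. The same notation gives a quick treatment of the case where several nodes move between adjacent rows.
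\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\F$ and a non-zero element $q\in\F$, and write $\h=\h_{\F,q}(\sym n)$ for the Hecke algebra of the symmetric group. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. If there is none we put $e=\infty$, which divides no positive integer. The partitions $\lambda$ of $n$ index the Specht modules $S^\lambda$ of $\h$, and we are concerned with the maps between these modules. When $q=1$, the basic source of such maps is the following theorem.

\begin{thm}[\cite{CP}]
Let $q=1$ and let $\F$ have characteristic $p>0$. Suppose that the partition $\lambda$ is obtained from the partition $\mu$ by raising $\gamma>0$ nodes from row $b$ to row $a<b$. If $\mu_a-\mu_b+b-a+\gamma$ is divisible by a power of $p$ which exceeds $\gamma$, then $\Hom_\h(S^\lambda,S^\mu)\neq0$.
\end{thm}

The main theorem of Lyle's paper \cite{Lyle} treats the case $\gamma=1$ for every $q$. It says that there is a non-zero map $S^\lambda\to S^\mu$ when $e$ divides $\mu_a-\mu_b+b-a+1$. It also says that, provided $e\ne2$ or $\lambda$ is $2$-regular, the homomorphism space has dimension one when this condition holds and is zero when it fails. Lyle used the theorem to finish the classification of the reducible Specht modules for $e\neq2$. Our purpose is to give a simpler proof of it (Theorem \ref{main}), together with the explicit formula for the map (Theorem \ref{formula}). The other case treated in \cite{Lyle}, namely $b=a+1$, is a standard rank one calculation, which we include in Section \ref{adjacent}.

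Lyle's proof removes rows and columns, establishes a series of straightening rules for tableau homomorphisms, and solves the linear system that results. There are now several other approaches. For $q=1$, Ellers and Murray \cite{EM1,EM2} obtain the map from a polynomial in a Jucys--Murphy element acting on a restricted Specht module. They need one calculation to see that it is non-zero and a separate one, with semistandard homomorphisms, to bound the dimension. Lyle and Mathas extended this construction to Hecke algebras \cite{LM1}, and later to cyclotomic Hecke algebras \cite{LM2}, where existence in the one node case is a diagram calculation within the theory of graded Specht modules. As reported in \cite{LM1}, Dixon \cite{Dixon} proved the $q$-analogue for all $\gamma$, including the dimension, by carrying the arguments of \cite{CL,CP} over to the quantum hyperalgebra. For $q=1$ the Weyl module form of the one node theorem also follows from Kulkarni's recursive computation of integral Ext groups \cite{Kulkarni}. Each of these papers proves more than is attempted here.

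Our argument runs as follows. A map from $S^\lambda$ to the permutation module $M^\mu$ has its image in $S^\mu$ when it is killed by certain operators $E_a,\dots,E_{b-1}$. We drop the first of these conditions and allow the row $a$ to vary, obtaining spaces $Z_a,\dots,Z_b$. Consecutive spaces turn out to be isomorphic, so each is a line. They are joined by maps $E_k:Z_k\to Z_{k+1}$ and $\Phi_k:Z_{k+1}\to Z_k$ which satisfy
\[E_k\Phi_k=[\lambda_k]-[\lambda_{k+1}-1]+q^{-1}\Phi_{k+1}E_{k+1}.\]
Two maps between a pair of lines compose to the same scalar in either order. The relation is therefore a recurrence for a sequence of scalars, and solving it evaluates the condition that we dropped. Existence and uniqueness come out together, and there is no separate non-vanishing argument.

From the literature the proof takes only the semistandard basis theorem and the kernel intersection theorem of Dipper and James, which are also the starting point of \cite{Lyle}. The tools are classical, although we prove what we need about them. Our operators are a renormalisation of Jimbo's action of the quantum group on tensor space \cite{Jimbo}. Vectors killed by all but one of the raising operators are familiar from the lowering operators of Carter and Lusztig \cite{CL}, Kleshchev \cite{Kleshchev} and Brundan \cite{Brundan}. The recursion defining $\Phi_k$ is the usual one for a highest weight vector in a tensor product with the natural module; compare \cite{BK}. What we add is the induction described above.

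\section{Hecke algebras and words}\label{hecke}
We follow the conventions of \cite{DJ1}, as does \cite{Lyle}. The algebra $\h$ has basis $\{T_\sigma\mid\sigma\in\sym n\}$ and generators $T_1,\dots,T_{n-1}$, which satisfy the braid relations and $(T_j-q)(T_j+1)=0$. For $m\in\mathbb Z$, let $[m]$ be the value at $q$ of the Laurent polynomial $(t^m-1)/(t-1)$. Thus
\begin{equation}\label{qint}
[m]-[l]=q^l[m-l],
\end{equation}
and for $m>0$ we have $[m]=0$ if and only if $e\mid m$. We write $\eps_1,\eps_2,\dots$ for the unit vectors and put $\alpha_d=\eps_d-\eps_{d+1}$.

For a composition $\nu$ of $n$ with Young subgroup $\sym\nu$, put
\[x_\nu=\sum_{\sigma\in\sym\nu}T_\sigma,\qquad y_\nu=\sum_{\sigma\in\sym\nu}(-q)^{-\ell(\sigma)}T_\sigma,\qquad M^\nu=x_\nu\h.\]
We set $M^\nu=0$ if $\nu$ has a negative entry. The Specht module of a partition $\lambda$ is $S^\lambda=x_\lambda T_{\sigma_\lambda}y_{\lambda'}\h\subseteq M^\lambda$. Here $\lambda'$ is the conjugate partition, and $\sigma_\lambda$ takes the $\lambda$-tableau filled in order along its rows to the one filled in order down its columns.

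The usual basis of $M^\nu$ is indexed by the row standard $\nu$-tableaux. We record such a tableau as the \emph{word} whose $j$th letter is the number of the row containing $j$. So $M^\nu$ has as a basis the words of type $\nu$, that is, with $\nu_i$ letters equal to $i$, and $x_\nu$ is the word $1^{\nu_1}2^{\nu_2}\cdots$. By \cite[Lemma 3.2]{DJ1}, $T_j$ affects only the letters in positions $j$ and $j+1$, according to the rule
\begin{equation}\label{action}
ss\mapsto q\,ss,\qquad st\mapsto ts,\qquad ts\mapsto q\,st+(q-1)\,ts\qquad(s<t).
\end{equation}

From now on $\lambda$ is a fixed partition of $n$. A $\lambda$-tableau $A$ of type $\nu$ determines a homomorphism $\Theta_A:M^\lambda\to M^\nu$. It sends $x_\lambda$ to the sum of the distinct words obtained by rearranging each row of $A$ and then reading the rows in order. Let $\hat\Theta_A$ be its restriction to $S^\lambda$, let $\SStd(\lambda,\nu)$ be the set of semistandard $\lambda$-tableaux of type $\nu$, and put
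\[W_\nu=\{\Theta|_{S^\lambda}\mid\Theta\in\Hom_\h(M^\lambda,M^\nu)\}.\]

\begin{theorem}[{\cite[\S8, especially Corollary 8.7]{DJ2}}]\label{basis}
The maps $\hat\Theta_A$ with $A\in\SStd(\lambda,\nu)$ form a basis of $W_\nu$. If $e\ne2$, or if $\lambda$ is $2$-regular (its non-zero parts are distinct), then $W_\nu=\Hom_\h(S^\lambda,M^\nu)$.
\end{theorem}

Call row $j$ of a tableau \emph{pure} if all its entries equal $j$. In a semistandard tableau the entries $j$ lie in the first $j$ rows. So if its type $\nu$ satisfies $\nu_j=\lambda_j$ for all $j<k$, then its first $k-1$ rows are pure.

\begin{corollary}\label{vanish}
We have $W_\nu=0$ if, for some $k$, either
\begin{enumerate}
\item[(a)] $\nu_1+\dots+\nu_k>\lambda_1+\dots+\lambda_k$, or
\item[(b)] $\nu_j=\lambda_j$ for all $j<k$, and $\nu_{k+1}>\lambda_k$.
\end{enumerate}
\end{corollary}
\begin{proof}
There is no semistandard tableau of type $\nu$. In (a), the entries $1,\dots,k$ do not fit into the first $k$ rows. In (b), the entries $k+1$ must lie below row $k-1$ and in distinct columns, and only $\lambda_k$ columns are available.
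\end{proof}

For a partition $\mu$ of $n$, let $\Hom^0(S^\lambda,S^\mu)$ be the space of maps in $W_\mu$ whose image lies in $S^\mu$. By Theorem \ref{basis} this is all of $\Hom_\h(S^\lambda,S^\mu)$ if $e\neq2$ or $\lambda$ is $2$-regular. For $d\geq1$ and $1\le r\le\mu_{d+1}$, let $\psi_d^{(r)}:M^\mu\to M^{\mu+r\alpha_d}$ be the homomorphism which sends $x_\mu$ to the sum of the words obtained from $x_\mu$ by changing $r$ of the letters $d+1$ to $d$.

\begin{theorem}[{\cite[Theorem 7.5]{DJ1}}]\label{kernel}
The Specht module $S^\mu$ is the intersection of the kernels of all the maps $\psi_d^{(r)}$.
\end{theorem}

For $d\ge1$ we define four linear operators on words of any length. Let $w$ be a word of type $\nu$.
\begin{itemize}
\item $E_dw$ is the sum over all ways of changing one letter $d+1$ to $d$, each with coefficient $q^c$, where $c$ counts the letters $d$ to its right.
\item $F_dw$ is the sum over all ways of changing one letter $d$ to $d+1$, each with coefficient $q^c$, where $c$ counts the letters $d+1$ to its left.
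\item $K_dw=q^{\nu_d}w$ and $H_dw=([\nu_d]-[\nu_{d+1}])w$.
\end{itemize}
Operators which involve disjoint sets of letters commute. In particular $E_iE_j=E_jE_i$ and $F_iF_j=F_jF_i$ when $|i-j|>1$. We write $[X,Y]=XY-YX$.

\begin{lemma}\label{operators}
These operators are $\h$-endomorphisms of $\bigoplus_\nu M^\nu$, and $[E_i,F_j]=\delta_{ij}H_i$.
\end{lemma}
\begin{proof}
For a concatenation of words the definitions give
\begin{equation}\label{leibniz}
\begin{aligned}
E_d(vw)&=(E_dv)(K_dw)+v(E_dw),\\
F_d(vw)&=(F_dv)w+(K_{d+1}v)(F_dw).
\end{aligned}
\end{equation}
Since $T_j$ preserves types, it commutes with $K_d$ and $H_d$, and by \eqref{leibniz} it is enough to check that $E_d$ and $F_d$ commute with \eqref{action} on words of length two. If one letter lies outside $\{d,d+1\}$, each operator gives zero or relabels the other letter without changing which of the two is larger. Otherwise we may take $d=1$, and the check is immediate from
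\begin{align*}
E_1:&\quad 11\mapsto0,&&12\mapsto11,&&21\mapsto q\,11,&&22\mapsto12+21,\\
F_1:&\quad 22\mapsto0,&&12\mapsto22,&&21\mapsto q\,22,&&11\mapsto12+21.
\end{align*}

Next, $K_{j+1}E_i=q^cE_iK_{j+1}$ and $K_iF_j=q^cF_jK_i$ with the same exponent $c=\delta_{i,j+1}-\delta_{ij}$. So the mixed terms cancel when we expand $C=[E_i,F_j]$ by \eqref{leibniz}, leaving
\[C(vw)=(Cv)(K_iw)+(K_{j+1}v)(Cw).\]
By \eqref{qint} the operator $\delta_{ij}H_i$ obeys the same rule. The two operators agree on single letters, so they are equal.
\end{proof}

The operators therefore act on $\bigoplus_\nu W_\nu$ by composition, with $E_dW_\nu\subseteq W_{\nu+\alpha_d}$ and $F_dW_\nu\subseteq W_{\nu-\alpha_d}$. Note also that $\psi_d^{(1)}=E_d$ on $M^\mu$, because the two maps agree on $x_\mu$.

\section{Adjacent rows}\label{adjacent}
This section is not needed for the one node theorem. We write $[r]!=[1][2]\cdots[r]$, and $\mat mr$ for the Gaussian polynomial evaluated at $q$.

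\begin{theorem}\label{rows}
Suppose that $\mu=\lambda-\gamma\alpha_a$ is a partition, where $\gamma>0$, and put $m=\mu_a-\mu_{a+1}+\gamma$. Then $\Hom^0(S^\lambda,S^\mu)$ has dimension one if $\mat{m+r}r=0$ for $1\le r\le\gamma$, and is zero otherwise.
\end{theorem}
\begin{proof}
For $0\le j\le\gamma$ there is just one semistandard $\lambda$-tableau of type $\lambda-j\alpha_a$. Let $u_j$ be the corresponding map, so that $W_\mu=\F u_\gamma$. By Corollary \ref{vanish}(a), $\psi_d^{(r)}u_\gamma=0$ unless $d=a$ and $r\le\gamma$. By Theorem \ref{kernel} it is enough to prove that
\[\psi_a^{(r)}u_\gamma=q^{r\lambda_{a+1}}\mat{m+r}r u_{\gamma-r}\qquad(1\le r\le\gamma).\]
On the generator of $S^\lambda$ both sides have coefficients which are integral Laurent polynomials in $q$, so we may assume that $\F=\mathbb Q(q)$ with $q$ an indeterminate. Summing over the orders in which the letters can be changed gives $F_a^ju_0=[j]!\,u_j$, and $E_a^r=[r]!\,\psi_a^{(r)}$ on $M^\mu$. Since $E_au_0=0$, Lemma \ref{operators} shows that $E_aF_a^ju_0$ is $F_a^{j-1}u_0$ multiplied by
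\[\sum_{t=0}^{j-1}\big([\lambda_a-t]-[\lambda_{a+1}+t]\big)=q^{\lambda_{a+1}}[j][\lambda_a-\lambda_{a+1}-j+1].\]
Thus $E_au_j=q^{\lambda_{a+1}}[m+\gamma-j+1]u_{j-1}$, and we apply this $r$ times.
\end{proof}

The condition in Theorem \ref{rows} fails if $e=\infty$. For finite $e$ it takes the following form, which is the one used in \cite{Lyle}. In characteristic $p>0$ it holds if and only if $ep^l\mid m+1$, where $l\geq0$ is least with $p^l>\lfloor\gamma/e\rfloor$; this is \cite[Theorem 19.5]{James}. In characteristic zero it holds if and only if $e\mid m+1$ and $\gamma<e$. Indeed, the polynomials $(t^j-1)/(t-1)$ then have simple roots, so $\mat{m+r}r=0$ exactly when $\{m+1,\dots,m+r\}$ contains more multiples of $e$ than $\{1,\dots,r\}$ does.

\numberwithin{equation}{subsection}
\section{One node homomorphisms}
\subsection{Background}
The following is the theorem of \cite[\S\S4.1 and 4.5]{Lyle}.

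\begin{theorem}\label{main}
Let $\lambda$ and $\mu$ be partitions of $n$ with $\lambda=\mu+\eps_a-\eps_b$, where $a<b$, and put $h=\mu_a-\mu_b+b-a+1$. Then
\[\dim\Hom^0(S^\lambda,S^\mu)=\begin{cases}1&\text{if }e\mid h,\\0&\text{otherwise.}\end{cases}\]
In particular, whenever $e\mid h$, some non-zero linear combination of semistandard homomorphisms maps $S^\lambda$ into $S^\mu$. If $e\ne2$ or $\lambda$ is $2$-regular, the same formula gives $\dim\Hom_\h(S^\lambda,S^\mu)$.
\end{theorem}

Fix such a pair of partitions, and observe that $\lambda_a>\lambda_{a+1}$ and $\lambda_{b-1}>\lambda_b$. For $a\le k\le b$ define
\[\mu(k)=\lambda-\eps_k+\eps_b,\qquad Z_k=\{u\in W_{\mu(k)}\mid E_ju=0\text{ for }k<j<b\}.\]
Thus $\mu(a)=\mu$, $\mu(b)=\lambda$ and $\mu(k)+\alpha_k=\mu(k+1)$. The intermediate compositions need not be partitions. By Corollary \ref{vanish}(a), $E_j$ kills $W_{\mu(k)}$ if $j<k$ or $j\ge b$, so $Z_k$ is killed by every $E_j$ with $j\ne k$. As $E_k$ commutes with $E_j$ for $j>k+1$, we have
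\[E_kZ_k\subseteq Z_{k+1}\qquad(a\le k<b).\]
Corollary \ref{vanish}(a) also shows that $\psi_d^{(r)}$ kills $W_\mu$ whenever $r\ge2$. Hence Theorem \ref{kernel} gives
\begin{equation}\label{reduce}
\Hom^0(S^\lambda,S^\mu)=\Ker(E_a:Z_a\to Z_{a+1}).
\end{equation}

\subsection{Preliminary results}
For $i>k$, define operators $F_{k,i}$ by
\[F_{k,k+1}=F_k,\qquad F_{k,i+1}=[F_i,F_{k,i}].\]
Then $F_{k,i}$ maps $M^\nu$ to $M^{\nu-\eps_k+\eps_i}$.

\begin{lemma}\label{commute}
We have $[E_k,F_{k,k+1}]=H_k$, and
\begin{align*}
[E_k,F_{k,i}]&=-K_{k+1}F_{k+1,i}&&\text{for }i>k+1,\\
[E_j,F_{k,i}]&=\delta_{i,j+1}F_{k,j}K_j&&\text{for }i,j>k.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{operators}, the derivation $[E_j,-]$ replaces $F_j$ by $H_j$ in the nested commutator $F_{k,i}$, and gives zero if $F_j$ does not occur. From $[m+1]-[m]=q^m$ we obtain
\[[F_{k+1},H_k]=-K_{k+1}F_{k+1},\qquad [H_j,F_{k,j}]=F_{k,j}K_j\quad(j>k).\]
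It remains to note that $K_{k+1}$ commutes with $F_{k+2},F_{k+3},\dots$, and that $F_{k,j}K_j$ commutes with $F_{j+1}$.
\end{proof}

Let $a\le k<b$ and $i>k$. If the first $k$ rows of a semistandard $\lambda$-tableau $A$ are pure, let $A^{k,i}$ be the tableau obtained by changing the last entry of row $k$ to $i$.

\begin{lemma}\label{split}
In this situation $F_{k,i}\hat\Theta_A=\hat\Theta_{A^{k,i}}$. If $\lambda_k>\lambda_{k+1}$ and $\nu$ begins $(\lambda_1,\dots,\lambda_{k-1},\lambda_k-1)$, then the following map is bijective:
\[\bigoplus_{i>k}W_{\nu+\eps_k-\eps_i}\to W_\nu,\qquad(u_i)\mapsto\sum_{i>k}F_{k,i}u_i.\]
\end{lemma}
\begin{proof}
Let $v=1^{\lambda_1}\cdots k^{\lambda_k}$, and let $v^{(i)}$ be the sum of the words obtained from $v$ by changing one letter $k$ to $i$. The first claim follows once we know that $F_{k,i}(vw)=v^{(i)}w$ for every word $w$ whose letters all exceed $k$. For $i=k+1$ this is the definition of $F_k$. It follows for larger $i$ by induction, since \eqref{leibniz} gives
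\[F_i(v^{(i)}w)=v^{(i+1)}w+v^{(i)}(F_iw),\qquad F_i(vw)=v(F_iw).\]

In a semistandard tableau of type $\nu$, the first $k-1$ rows are pure and row $k$ is $k\cdots k\,i$ for some $i>k$. So the tableau is $A^{k,i}$ for a unique $i$ and a unique $A\in\SStd(\lambda,\nu+\eps_k-\eps_i)$. If $\lambda_k>\lambda_{k+1}$ then every such $A^{k,i}$ is semistandard, as there is no node below the altered one. Our map therefore takes a basis bijectively to a basis.
\end{proof}

\subsection{Solving the conditions}
Let $a\le k<b$. Given $u\in Z_{k+1}$, define $u_i\in Z_i$ for $k<i\le b$ by $u_{k+1}=u$ and
\begin{equation}\label{recursion}
u_{j+1}=-q^{-\lambda_j}E_ju_j\qquad(k<j<b),
\end{equation}
and put
\[\Phi_ku=\sum_{i=k+1}^bF_{k,i}u_i\in W_{\mu(k)}.\]

\begin{lemma}\label{unequal}
The map $\Phi_k$ sends $Z_{k+1}$ into $Z_k$. If $\lambda_k>\lambda_{k+1}$, it is an isomorphism $Z_{k+1}\to Z_k$.
\end{lemma}
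\begin{proof}
Take arbitrary elements $u_i\in W_{\mu(i)}$ for $k<i\le b$, and let $z=\sum_iF_{k,i}u_i$. For $k<j<b$, Lemma \ref{commute} gives
\begin{equation}\label{Ej}
E_jz=F_{k,j}\big(E_ju_j+q^{\lambda_j}u_{j+1}\big)+\sum_{i\neq j}F_{k,i}E_ju_i.
\end{equation}
This is zero if each $u_i$ lies in $Z_i$ and \eqref{recursion} holds, which proves the first statement.

Now let $\lambda_k>\lambda_{k+1}$. By Lemma \ref{split}, every $z\in W_{\mu(k)}$ has a unique expression of the above form; the summands with $i>b$ are zero by Corollary \ref{vanish}(a). In particular $\Phi_k$ is injective. If $z\in Z_k$, then \eqref{Ej} and Lemma \ref{split}, applied to $\nu=\mu(k)+\alpha_j$, show that $E_ju_j+q^{\lambda_j}u_{j+1}=0$ and that $E_ju_i=0$ for $i\ne j$. As this holds for $k<j<b$, we have $u_{k+1}\in Z_{k+1}$ and $z=\Phi_ku_{k+1}$.
\end{proof}

\begin{lemma}\label{equal}
If $\lambda_k=\lambda_{k+1}$, then $F_k$ is an isomorphism $Z_{k+1}\to Z_k$ with inverse $q^{1-\lambda_k}E_k$.
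\end{lemma}
\begin{proof}
Here $k+1<b$. The entries in positions $k,k+1$ are $(\lambda_k-1,\lambda_k)$ for $\mu(k)$ and $(\lambda_k,\lambda_k-1)$ for $\mu(k+1)$. By Corollary \ref{vanish}(b), both $E_{k+1}$ and $F_k$ kill $W_{\mu(k)}$. Since $F_k$ commutes with $E_j$ for $j>k+1$, it follows that $F_kZ_{k+1}\subseteq Z_k$. Finally, Lemma \ref{operators} gives $E_kF_k=H_k=q^{\lambda_k-1}$ on $Z_{k+1}$ and $F_kE_k=-H_k=q^{\lambda_k-1}$ on $Z_k$.
\end{proof}

Put $h_k=\lambda_k-\lambda_b+b-k-1$ for $a\le k<b$, so that $h_a=h$.

\begin{proposition}\label{lines}
Each of $Z_a,\dots,Z_b$ is one dimensional. For $a\le k<b$, the map $E_k\Phi_k$ acts on $Z_{k+1}$ as the scalar
\[g_k=[\lambda_k]-[\lambda_b-b+k+1]=q^{\lambda_k-h_k}[h_k].\]
\end{proposition}
\begin{proof}
The space $Z_b=W_\lambda$ is spanned by the inclusion $S^\lambda\to M^\lambda$, so the first statement follows from Lemmas \ref{unequal} and \ref{equal}.

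For the second we use downward induction on $k$. Let $u\in Z_{k+1}$, and recall that $E_k$ kills each of $u_{k+1},\dots,u_b$. If $k=b-1$, then $E_k\Phi_ku=H_ku=([\lambda_k]-[\lambda_b])u$, as required. If $k<b-1$, then Lemma \ref{commute} and \eqref{recursion} give
\begin{align*}
E_k\Phi_ku&=H_ku-K_{k+1}\Phi_{k+1}u_{k+2}\\
&=\big([\lambda_k]-[\lambda_{k+1}-1]\big)u+q^{-1}\Phi_{k+1}E_{k+1}u,
\end{align*}
because $K_{k+1}$ acts on $Z_{k+1}$ as $q^{\lambda_{k+1}-1}$. Since $Z_{k+1}$ and $Z_{k+2}$ are lines, $\Phi_{k+1}E_{k+1}$ is the same scalar as $E_{k+1}\Phi_{k+1}$, which is $g_{k+1}$ by induction. By \eqref{qint} we have $q^{-1}g_{k+1}=[\lambda_{k+1}-1]-[\lambda_b-b+k+1]$, and the result follows.
\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Theorem \ref{main}]
As $\lambda_a>\lambda_{a+1}$, the map $\Phi_a:Z_{a+1}\to Z_a$ is an isomorphism of lines. So $E_a:Z_a\to Z_{a+1}$ is zero if $g_a=0$ and is injective otherwise. Now $g_a=q^{\lambda_a-h}[h]$ vanishes exactly when $e\mid h$, and we apply \eqref{reduce}. The remaining statements follow from Theorem \ref{basis}.
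\end{proof}

Unwinding the induction gives the formula of \cite[\S4.5]{Lyle}. For $a\le j<b$ put
\[c_j=\begin{cases}-q^{-1}&\text{if }\lambda_j=\lambda_{j+1},\\-q^{-h_j}[h_j]&\text{if }\lambda_j>\lambda_{j+1}.\end{cases}\]

\begin{theorem}\label{formula}
For $A\in\SStd(\lambda,\mu)$, let $f(A)$ be the product of the $c_j$ over the pure rows $j$ of $A$ with $a<j<b$. If $e\mid h$, then
\[\sum_{A\in\SStd(\lambda,\mu)}f(A)\hat\Theta_A\]
is a non-zero homomorphism $S^\lambda\to S^\mu$, and it spans $\Hom^0(S^\lambda,S^\mu)$.
\end{theorem}
\begin{proof}
Let $\theta_b$ be the inclusion $S^\lambda\to M^\lambda$. For $a\le k<b$ put $\theta_k=\Phi_k\theta_{k+1}$ if $\lambda_k>\lambda_{k+1}$, and $\theta_k=F_k\theta_{k+1}$ otherwise. Then $\theta_k$ spans $Z_k$. By Lemma \ref{equal} and Proposition \ref{lines} we have $-q^{-\lambda_k}E_k\theta_k=c_k\theta_{k+1}$ in both cases. Hence
\[\theta_k=\sum_i c_{k+1}\cdots c_{i-1}\,F_{k,i}\theta_i,\]
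where $k<i\le b$ if $\lambda_k>\lambda_{k+1}$, and $i=k+1$ otherwise.

In a tableau $A\in\SStd(\lambda,\mu(i))$ the rows above row $i$ are pure, and if $i<b$ then row $i$ ends in an entry greater than $i$. So when $\lambda_k=\lambda_{k+1}$, the tableau $A^{k,i}$ is semistandard if and only if $i=k+1$. In both cases, therefore, $\SStd(\lambda,\mu(k))$ consists of the $A^{k,i}$ with $i$ in the range of the sum. By Lemma \ref{split} and downward induction, the coefficient in $\theta_k$ of $\hat\Theta_B$, for $B\in\SStd(\lambda,\mu(k))$, is the product of the $c_j$ over the pure rows $j$ of $B$ with $k<j<b$. Take $k=a$.
\end{proof}

For example, let $\lambda=(3,2,2)$ and $\mu=(2,2,2,1)$. Writing tableaux row by row, we have $\theta_3=\hat\Theta_{111/22/34}$, $\theta_2=\hat\Theta_{111/23/34}$ and
\[\theta_1=\hat\Theta_{112/23/34}-q^{-1}\hat\Theta_{113/22/34}+q^{-3}[2]\,\hat\Theta_{114/22/33}.\]
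Here $E_1\theta_1=q^{-2}[5]\theta_2$, so the image of $\theta_1$ lies in $S^\mu$ exactly when $e=5$.

Finally, when $e=2$ and $\lambda$ is not $2$-regular, Theorem \ref{main} still gives $\Hom_\h(S^\lambda,S^\mu)\ne0$ for even $h$. As in \cite{Lyle}, the converse in this case is a statement about blocks. The contents of the nodes $(a,\lambda_a)$ and $(b,\mu_b)$ differ by $h$, so for odd $h$ the partitions $\lambda$ and $\mu$ have different $2$-cores, and their Specht modules lie in different blocks \cite[Corollary 5.38]{Mathas}.

\end{document}
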